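\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\title{Ultradifferentiable division of Beurling and Roumieu type}
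\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the real analytic matrices that have closed range in a strongly regular ultradifferentiable class, for instance in a Gevrey class.
These are exactly the matrices by which one can divide without loss of regularity.
The condition is geometric and does not depend on the class:
all irreducible components of all limit varieties of the associated complex varieties must contain a real point.
In particular, we determine, in every dimension, the real analytic functions by which all ultradistributions can be divided.
The Roumieu case rests on a descent argument for plurisubharmonic functions.
The Beurling case is derived from it by the reduction method that Nenning, Rainer, and Schindl used for sectorial extensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the division problem in ultradifferentiable classes.
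Let $A$ be a real analytic matrix on an open set $\Omega\subseteq\RR^n$, and let $f$ be an ultradifferentiable vector for which $Ag=f$ has a smooth solution.
One asks for a solution in the class of $f$.
We find a necessary and sufficient condition on $A$ for this to be always possible, and we show that the same condition characterizes closedness of the range of $A$.
If $A$ is a row, this describes the closed ideals with finitely many real analytic generators.
The classes we consider are the strongly regular ones, of Roumieu and of Beurling type (see Section~\ref{sec:weights}); they include all Gevrey classes of order $s>1$.

In the smooth category there is no obstruction.
The range is always closed, by the theorems of H\"ormander \cite{Ho58} for polynomials, {\L}ojasiewicz \cite{Lo} for analytic functions, and Malgrange \cite{Ma} for analytic matrices.
In a Gevrey class, however, $x^2+y^2$ generates a closed ideal and $x^2+y^4$ does not.
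The closest earlier work is due to Thilliez.
For ideals with a single real zero he proved in \cite{Th01} that closedness follows from a separation condition between $\RR^n$ and the complex zero set,
and that this condition is necessary for principal ideals in dimension two.
In \cite{Th02} he found the sharp loss of regularity for division by an analytic germ in the plane; see also \cite{Th13}.
Chaumat and Chollet \cite{CC04} proved that division by hyperbolic polynomials causes no loss.
To our knowledge, no characterization was available for $n\ge3$, even for principal ideals.

The answer involves the shapes that a complex variety $V$ takes under magnification around real points.
A \emph{limit variety} of $V$ is a limit of sets $(V-x_j)/r_j$, where the $x_j$ are real and converge, and $r_j\to0$.
Such limits are algebraic.
Our condition requires that each of their irreducible components has a real point,
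and it is imposed on the varieties of the associated primes of $\operatorname{coker}A$.
For a single function $\varphi$ it reads:
\begin{quote}
\emph{Every irreducible factor of every non-zero polynomial of the form $\lim_j c_j\varphi(x_j+r_j\zeta)$ has a real zero.}
\end{quote}
Limit varieties along curves were introduced by Braun, Meise, and Taylor \cite{BMT03} in the study of Phragm\'en--Lindel\"of conditions;
they are local counterparts of H\"ormander's localizations at infinity.

It follows that the condition of \cite{Th01} is necessary for all ideals with a single real zero, in all dimensions.
For larger real zero sets separation is still necessary but no longer sufficient.
Indeed, the complex zeros $z$ of the irreducible germ $x(x^2+y^2+t^4)-t^7$ lie within $C|\im z|$ of its real zeros, and yet the ideal it generates is not closed.

Our strategy is taken from the work of Nenning, Rainer, and Schindl \cite{NRS} on the Borel--Ritt problem.
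A datum of Beurling type lies in a smaller Roumieu class, and their reduction lemma provides such a class whose weight retains the relevant growth properties.
The lemma is a variant of one by Rainer \cite{Ra}, and the scheme goes back to \cite{BBMT,CC94}.
Since our condition does not involve the weight, the reduction loses nothing.
In contrast to \cite{NRS}, there was no Roumieu theorem to reduce to, and proving it takes up most of the paper.
The new ingredient is Lemma~\ref{lem:descent}, which moves a lower bound for a holomorphic function along $V$ towards the real points.
It is combined with holomorphic approximation in the spirit of \cite{Dy,Th20}, and with cohomology with bounds as in \cite[Section~7.6]{HoSCV}.

We do not determine the exact loss of regularity when the condition fails, and we do not treat weights without moderate growth.
For division in quasianalytic classes we refer to the recent paper \cite{BK}.

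Weights and function spaces are collected in Section~\ref{sec:weights}, limit varieties in Section~\ref{sec:limit}.
Section~\ref{sec:division} contains the main result, Theorem~\ref{thm:main}, and its version for ultradistributions, Theorem~\ref{thm:distr}.
In Section~\ref{sec:sequences} we pass to weight sequences and test the condition on several families of ideals.

\section{Weights and ultradifferentiable classes}\label{sec:weights}

Functions are complex-valued.
We write $B(z,r)$ for open balls in $\CC^n$, $E_r:=E+B(0,r)$ for $E\subseteq\RR^n$, and $|u|_X:=\sup_X|u|$.
The letters $C,c$ denote positive constants that may change from line to line.
Estimates involving a radius $r$ are meant for small $r>0$.

\subsection{Weight functions}
By a \emph{weight function} we mean a continuous non-decreasing $\omega:[0,\infty)\to[0,\infty)$ which vanishes on $[0,1]$,
satisfies $\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$ as $t\to\infty$, and for which $\omega\circ\exp$ is convex.
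We call $\omega$ \emph{strongly regular} if there are $0<\alpha<\beta<1$, $C\ge1$, and $t_0>1$ such that
\begin{equation}\label{sr}\tag{sr}
C^{-1}y^\alpha\omega(t)\le\omega(yt)\le Cy^\beta\omega(t),\qquad y\ge1,\ t\ge t_0.
\end{equation}
By iteration, the left inequality amounts to the moderate growth condition $2\omega(t)\le\omega(Ht)+H$ for some $H\ge1$.
The right one amounts to strong non-quasianalyticity (see \cite{MT}), that is, to $\gamma(\omega)>1$ in the notation of \cite{NRS}.
The Gevrey weights $\max\{0,t^{1/s}-1\}$, $s>1$, are examples.
\emph{Throughout, $\omega$ is a strongly regular weight function.}

\subsection{Negligible quantities}
Put $t(r):=\max\{t:\omega(t)\ge rt\}$ and
\[
w(r):=\omega(t(r))=r\,t(r).
\]
For Gevrey weights $w(r)\sim r^{-1/(s-1)}$. The definition and \eqref{sr} give
\begin{equation}\label{w1}
\omega(t)\le w(r)+rt\quad(t\ge0),\qquad rt\le C\omega(t)+C\quad(0\le t\le t(r)).
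\end{equation}
Let $y\ge1$ and $\mu:=t(r/y)/t(r)$. Then $w(r/y)/w(r)=\mu/y$ is at least $1$ and lies between $C^{-1}\mu^\alpha$ and $C\mu^\beta$. Hence
\begin{equation}\label{w2}
C^{-1}y^\alpha w(r)\le w(r/y)\le Cy^{1/(1-\beta)}w(r),\qquad y\ge1.
\end{equation}
A function of $r$ is called \emph{negligible} if it is $O(e^{-cw(r)})$ as $r\to0$, for some $c>0$.
By \eqref{w2}, this property survives multiplication by powers of $1/r$ and replacement of $r$ by a constant multiple.

\subsection{Function spaces}\label{sec:spaces}
For $\lambda>0$ and $E\subseteq\RR^n$ set
\[
W^\lambda_k:=\sup_{t\ge1}t^ke^{-\lambda\omega(t)},\qquad
\|f\|_{E,\lambda}:=\sup_{\gamma\in\NN^n}\frac{|\partial^\gamma f|_E}{W^\lambda_{|\gamma|}},\qquad
\|f\|_\lambda:=\|f\|_{\RR^n,\lambda}.
\]
These seminorms increase with $\lambda$, and $W_0^\lambda=1$.
A function $f\in C^\infty(\Omega)$ belongs to the \emph{Beurling class} $\cE^{(\omega)}(\Omega)$ if $\|f\|_{E,\lambda}<\infty$ for all compact $E\subseteq\Omega$ and all $\lambda$.
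It belongs to the \emph{Roumieu class} $\cE^{\{\omega\}}(\Omega)$ if for each such $E$ this holds for some $\lambda$.
The symbol $[\omega]$ stands for either type, and $\cD^{[\omega]}$ denotes the corresponding test functions.
All spaces carry their usual topologies.

We use the following facts from \cite{BMT90}.
The Beurling class contains the real analytic functions and admits partitions of unity.
A smooth function $f$ with compact support is of class $(\omega)$, respectively $\{\omega\}$, if and only if $\widehat f(\xi)=O(e^{-\lambda\omega(|\xi|)})$ for all, respectively some, $\lambda>0$.
If $\omega=o(\widetilde\omega)$, then $\cE^{\{\widetilde\omega\}}\subseteq\cE^{(\omega)}$.
Finally, for each $l>0$ there are $\lambda,C>0$ such that, for all $E$,
\begin{equation}\label{product}
\|fg\|_{E,l}\le C\|f\|_{E,\lambda}\|g\|_{E,\lambda}.
\end{equation}

The next lemma is of a known type; the cutoff functions in (ii) go back to Bruna \cite{Br}, see also \cite{BBMT}.

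\begin{lemma}\label{lem:cutoff}
For each $\lambda>0$ there is $C_\lambda>0$ with the following properties.
\begin{itemize}
\item[(i)] If $u$ is holomorphic on $E_r$, then $\|u\|_{E,\lambda}\le e^{C_\lambda w(r)}|u|_{E_r}$. For $\lambda\le1$ one may replace $C_\lambda$ here by $C\lambda$.
\item[(ii)] For $x\in\RR^n$ there is $\chi\in\cD^{(\omega)}(B(x,r)\cap\RR^n)$, equal to $1$ on $B(x,r/2)\cap\RR^n$, with $\|\chi\|_\lambda\le e^{C_\lambda w(r)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $k=|\gamma|\ge1$ and $t:=e\sqrt n\,k/r$. Cauchy's estimates give $|\partial^\gamma u|_E\le(t/e)^k|u|_{E_r}$.
With $r':=r/(e\sqrt n\max\{1,\lambda\})$ we have $\lambda\omega(t)\le\lambda w(r')+k$, by \eqref{w1}.
So $(t/e)^k\le e^{\lambda w(r')}W_k^\lambda$, and \eqref{w2} applies.

(ii) Define $\mu_k$ by $\lambda\omega(\mu_k)=k$ and let $N:=\lfloor\lambda w(\varepsilon r)\rfloor+1$, so that $\mu_N>t(\varepsilon r)$.
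By \eqref{sr}, $\mu_k\ge c(k/N)^{1/\beta}\mu_N$ for $k\ge N$. Therefore
\[
\sum_{k\ge1}\frac1{\mu_{\max\{k,N\}}}\le\frac{CN}{\mu_N}\le C\lambda\varepsilon r.
\]
If $\varepsilon=\varepsilon(\lambda)$ is small, \cite[Theorem~1.4.2]{HoI} yields $\chi$, equal to $1$ on the real ball of radius $2r/3$ about $x$ and supported in that of radius $3r/4$, such that
\[
|\partial^\gamma\chi|\le e^{-k}\mu_{\max\{k,N\}}^k\le e^NW^\lambda_k,\qquad k=|\gamma|.
\]
Convolve $\chi$ with a non-negative mollifier of class $(\omega)$ with small support.
\end{proof}

\subsection{Holomorphic approximation}

\begin{lemma}\label{lem:approx}
For $f\in\cD^{\{\omega\}}(\RR^n)$ there are entire functions $f_r$ which tend to $f$ on $\RR^n$ with all derivatives as $r\to0$ and satisfy
\begin{equation}\label{approx}
|f_r|_{\RR^n_r}\le C,\qquad|f_r-f_s|_{\RR^n_s}\le Ce^{-cw(r)}\quad(0<s\le r).
\end{equation}
Conversely, let $K\subseteq\RR^n$ be a closed ball and let $g_j$ be holomorphic on $K_{c2^{-j}}$ and bounded there by $Ce^{-cw(2^{-j})}$.
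Then $\sum_jg_j$ is of class $\{\omega\}$ in the interior of $K$.
\end{lemma}

\begin{proof}
Let $|\widehat f(\xi)|\le Ce^{-3\lambda\omega(|\xi|)}$ and put $f_r(z):=(2\pi)^{-n}\int_{|\xi|\le t(Hr)}\widehat f(\xi)e^{iz\cdot\xi}\,d\xi$.
If $H$ is large, \eqref{w1} shows that the integrand is $O(e^{-2\lambda\omega(|\xi|)})$ for $|\im z|<s$ and $|\xi|\le t(Hs)$, uniformly in $s$.
Since $\omega(|\xi|)\ge w(Hr)$ for $|\xi|\ge t(Hr)$, we obtain \eqref{approx}.
The converse follows from Lemma~\ref{lem:cutoff}(i) with small $\lambda$.
\end{proof}

From now on $f_r$ denotes these approximations.
We shall also need the two-constants theorem: there is $\theta\in(0,1)$ such that, for $x\in\RR^n$ and $u$ holomorphic on $B(x,3r)$,
\begin{equation}\label{two}
|u|_{B(x,r)}\le|u|_{B(x,3r)\cap\RR^n}^{\theta}\,|u|_{B(x,3r)}^{1-\theta}.
\end{equation}
This follows from the one-variable case, applied on the discs $\re z+\tau\im z/|\im z|$, $|\tau|<2r$.

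\section{Limit varieties and real points}\label{sec:limit}

In this section $V$ is an analytic set of pure dimension $d$ in a complex neighborhood of a point $a\in V\cap\RR^n$.
The general facts on analytic sets that we use can be found in \cite{Ch}.

\subsection{Limit varieties}
Let $x_j\in\RR^n$ tend to $a$, let $r_j>0$ tend to $0$, and put $V_j:=(V-x_j)/r_j$.
After passing to a subsequence, $\dist(\cdot,V_j)$ converges locally uniformly to $\dist(\cdot,L)$ for a closed set $L\subseteq\CC^n$.
If $L\ne\emptyset$, we call $L$ a \emph{limit variety of $V$ at $a$}. It has the following properties.

\begin{itemize}
\item[(L1)] \emph{$L$ is algebraic of pure dimension $d$.}
By Lelong's monotonicity, $V_j\cap B(0,R)$ has volume at most $CR^{2d}$ for large $j$.
So $L$ is analytic of pure dimension $d$ by Bishop's theorem, and algebraic by Stoll's theorem.

\item[(L2)] \emph{Each point of $L$ has arbitrarily small neighborhoods $U=U'\times U''$ such that the projections $\pi:V_j\cap U\to U'$ are, for large $j$, branched coverings with a bounded number of sheets.}
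Take balls $U'\subseteq\CC^d$ and $U''\subseteq\CC^{n-d}$, in suitable unitary coordinates, with $L\cap(\overline{U'}\times\partial U'')=\emptyset$, and use the volume bound.
At a regular point we may arrange that $L\cap U$ is a graph over $U'$.

\item[(L3)] \emph{If $|x_j-a|/r_j\not\to\infty$, then every irreducible component of $L$ has a real point.}
In this case $L$ is a real translate of the tangent cone of $V$ at $a$, and all components contain the vertex.
\end{itemize}

Recall also that the maximum of a plurisubharmonic function over the fibers of a branched covering is plurisubharmonic on the base.

\subsection{The real point condition}
We consider the following condition on $V$ at $a$:
\begin{equation}\label{R}\tag{R}
\text{Each irreducible component of each limit variety of $V$ at $a$ meets $\RR^n$.}
\end{equation}
It always holds if $d=0$ or $d=n$.
By (L1), it holds for $V$ if and only if it holds for all irreducible components of the germ of $V$ at $a$.

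\begin{remark}\label{rem:hyper}
Let $V=\varphi^{-1}(0)$, where $\varphi$ has finite order $D$ at $a$.
Divide $\varphi(x_j+r_j\zeta)$ by the norm of its Taylor polynomial of degree $D$ in $\zeta$, which is at least $cr_j^D$.
A subsequence converges locally uniformly to a non-zero polynomial, which we call a \emph{limit polynomial} of $\varphi$ at $a$.
By Hurwitz's theorem its zero set is the limit of the $V_j$.
Thus \eqref{R} says that every irreducible factor, over $\CC$, of every limit polynomial has a real zero.
\end{remark}

\subsection{Descent lemma}
The point of the next lemma is that the factor $2$ in the conclusion does not depend on $\rho$.

\begin{lemma}\label{lem:descent}
Let $V$ satisfy \eqref{R} at $a$ and let $0<\rho<1$. Then the following holds for all sufficiently large $R$.
Suppose that $z\in V$, $|z-a|<1/R$, and $|\im z|<r<R^{-2}$.
Let $P$ be holomorphic on $B(\re z,Rr)$ with $|P|\le1$ and $|P(z)|\ge e^{-m}$, where $m>0$.
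Then there is $z^*\in V\cap B(\re z,Rr)$ with
\[
|\im z^*|<\rho r\quad\text{ and }\quad|P(z^*)|\ge e^{-2m}.
\]
\end{lemma}

\begin{proof}
We may assume $d>0$. If the assertion holds for one $R$, it holds for all larger ones.
So suppose that it fails for each $R=j\in\NN$, with data $z_j,r_j,P_j,m_j$.
Put $x_j:=\re z_j$. We may assume that $V_j\to L$ and $\zeta_j:=(z_j-x_j)/r_j\to\zeta_0\in L$.
The functions
\[
u_j(\zeta):=\max\{-2,\,m_j^{-1}\log|P_j(x_j+r_j\zeta)|\}
\]
are plurisubharmonic on $B(0,j)$ with values in $[-2,0]$.
We have $u_j(\zeta_j)\ge-1$, and $u_j=-2$ at the points of $V_j\cap B(0,j)$ with $|\im\zeta|<\rho$.

For $\zeta\in L$ let $u(\zeta)$ be the upper limit of $u_j(\eta)$ as $j\to\infty$ and $V_j\ni\eta\to\zeta$.
Then $u(\zeta_0)\ge-1$, and $u=-2$ on $L\cap\{|\im\zeta|<\rho\}$.
Let $U$ be as in (L2) and let $v_j$ be the maximum of $u_j$ over the fibers of $V_j\cap U\to U'$.
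The upper semicontinuous regularizations of $\sup_{j\ge k}v_j$ decrease, as $k\to\infty$, to a plurisubharmonic function $v$ on $U'$, and
\begin{equation}\label{fibermax}
v(\zeta')=\max\{u(\zeta):\zeta\in L\cap U,\ \pi(\zeta)=\zeta'\}.
\end{equation}
In particular, $u$ is plurisubharmonic on the regular part $L_{\rm reg}$.

Let $Y$ be an irreducible component of $L$.
By (L1), $Y\cap L_{\rm reg}$ is a connected quasi-projective manifold.
Bounded plurisubharmonic functions on such a manifold are constant, since they extend to a smooth compactification.
By \eqref{R}, $Y\cap L_{\rm reg}$ has points with $|\im\zeta|<\rho$. Hence $u=-2$ on all of $L_{\rm reg}$.

Now take $U$ around $\zeta_0$. By \eqref{fibermax}, $v=-2$ outside the projection of the singular set of $L\cap U$, which is a null set.
Thus $v=-2$ everywhere, in contradiction to $u(\zeta_0)\ge-1$.
\end{proof}

Iterating the lemma with $P=1$ and $\rho=1/2$, we see that \eqref{R} implies the separation condition
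\begin{equation}\label{sep}
\dist(z,V\cap\RR^n)\le C|\im z|\quad\text{ for all $z\in V$ near $a$.}
\end{equation}

\section{Ultradifferentiable division}\label{sec:division}

We first state the main result. We then prove the sufficiency of \eqref{R} in the Roumieu case (Theorem~\ref{thm:Roumieu}) and construct the counterexamples (Proposition~\ref{prop:counter}).
The reduction Lemma~\ref{lem:reduction} completes the proof.

\subsection{Notation for modules}
For $a\in\RR^n$ let $\cO_a$ be the ring of holomorphic germs at $a$ and $\widehat\cO_a$ the ring of formal power series at $a$.
We write $T_af$ for the Taylor series of $f$.
Let $A$ be a $p\times q$ matrix which is real analytic near $a$.
The \emph{associated varieties of $A$ at $a$} are the zero sets of the associated primes of the $\cO_a$-module $\cO_a^p/A\cO_a^q$, embedded primes included.
If $A$ is a single function, they are the irreducible components of its complex zero germ.

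\subsection{Division without loss of regularity}

\begin{theorem}\label{thm:main}
Let $\omega$ be a strongly regular weight function and let $A$ be a real analytic $p\times q$ matrix on an open set $\Omega\subseteq\RR^n$.
Both in the Beurling and in the Roumieu case, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $A\,\cE^{[\omega]}(\Omega)^q$ is closed in $\cE^{[\omega]}(\Omega)^p$.
\item[(ii)] $\cE^{[\omega]}(\Omega)^p\cap A\,C^\infty(\Omega)^q=A\,\cE^{[\omega]}(\Omega)^q$.
\item[(iii)] If $f\in\cE^{[\omega]}(\Omega)^p$ and $T_af\in A\widehat\cO_a^q$ for all $a\in\Omega$, then $f\in A\,\cE^{[\omega]}(\Omega)^q$.
\item[(iv)] For each $a\in\Omega$, all associated varieties of $A$ at $a$ satisfy \eqref{R} at $a$.
\end{itemize}
If {\rm(iv)} fails, then some sequence in $A\,\cD^{(\omega)}(\Omega)^q$ converges in $\cD^{(\omega)}(\Omega)^p$ to a limit which does not even belong to $A\,\cE^{\{\omega\}}(\Omega)^q$.
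\end{theorem}

In the next three subsections we fix $a\in\RR^n$, put $\cO:=\cO_a$, and write $\cE$ for the ring of germs at $a$ of Roumieu class $\{\omega\}$.
Germs are represented by test functions, so that Lemma~\ref{lem:approx} applies.
By $K$ we denote a sufficiently small closed ball in $\RR^n$ centered at $a$.

\subsection{A membership criterion}

\begin{lemma}\label{lem:bounds}
Let $A$ be a matrix over $\cO$. There are $c,C,N>0$ such that every holomorphic vector $u$ on $K_r$ which lies locally in the image of $A$
can be written as $u=Av$, with $v$ holomorphic on $K_{cr}$ and $|v|_{K_{cr}}\le Cr^{-N}|u|_{K_r}$.
\end{lemma}

\begin{proof}
By Oka's theorem there are holomorphic matrices $A_0=A,A_1,\dots,A_{n+1}$ on a complex ball $U\supseteq K$ such that the kernel sheaf of $A_j$ is the image sheaf of $A_{j+1}$.
We apply two theorems of Malgrange \cite[Chapter~VI]{Ma} in $\CC^n=\RR^{2n}$.
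First, smooth germs are flat over real analytic germs, hence over holomorphic ones.
So the kernel of $A_j$ equals the image of $A_{j+1}$ also for smooth functions on open subsets of $U$.
Second, each $A_j$ has closed range on $C^\infty(U)$.

We claim that for each $k$ there is $N$ with the following property.
If $u$ is a smooth $\dbar$-closed $(0,j)$-form on $K_r$ with coefficients in the image of $A_j$, then $u=A_jv$ on $K_{cr}$ with $v$ smooth,
\[
\dbar v=0,\qquad\text{and}\qquad\|v\|_{C^k(K_{cr})}\le Cr^{-N}\|u\|_{C^N(K_r)}.
\]
This is trivial for $j=n+1$. Assume it for $j+1$.
Choose $\chi\in C_c^\infty(K_r)$ equal to $1$ on $K_{r/2}$, whose derivatives of order $l$ are $O(r^{-l})$.
By the open mapping theorem, $\chi u=A_jv_0$, where any prescribed $C^l$-norm of $v_0$ on $K_r$ is at most $Cr^{-N}\|u\|_{C^N(K_r)}$ for some $N$.
On $K_{r/2}$ we have $A_j\dbar v_0=0$.
The induction hypothesis gives $\dbar v_0=A_{j+1}v_1$ on some $K_{cr}$, with $\dbar v_1=0$ and with a bound of the same kind.

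As $K_{cr}$ is convex, the solution $v_2$ of $\dbar v_2=v_1$ of least $L^2$-norm satisfies $\|v_2\|_{L^2}\le C\|v_1\|_{L^2}$, with $C$ independent of $r$; see \cite[Section~4.4]{HoSCV}.
It is annihilated by the formal adjoint of $\dbar$.
So interior elliptic estimates bound its $C^k$-norm on $K_{cr/2}$, at the cost of a power of $1/r$ and finitely many derivatives of $v_1$.
Then $v:=v_0-A_{j+1}v_2$ proves the claim for $j$.
The lemma follows from the case $j=0$ and Cauchy's estimates.
\end{proof}

\begin{lemma}\label{lem:flat}\leavevmode
\begin{itemize}
\item[(i)] Let $A$ be a $p\times q$ matrix over $\cO$, $J\in\cO$, and $f\in\cE^p$.
Suppose that $Jf_r-e_r$ lies locally in the image of $A$, where $e_r$ is holomorphic on $K_{cr}$ and $|e_r|_{K_{cr}}$ is negligible. Then $Jf\in A\cE^q$.
\item[(ii)] $\cE$ is a flat $\cO$-module.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u_j$ be $Jf_r-e_r$ for $r=2^{-j}$, $j\ge j_0$. Then $u_j\to Jf$ on $K$.
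By Lemma~\ref{lem:bounds} and \eqref{approx}, $u_{j_0}=Ag$ with $g$ holomorphic, and $u_{j+1}-u_j=Ag_j$ with $g_j$ as in the second part of Lemma~\ref{lem:approx}.
Hence $Jf=A(g+\sum_jg_j)\in A\cE^q$.

(ii) Let $Af=0$, where $A$ is a matrix over $\cO$ and $f$ a vector over $\cE$. Let the columns of $A_1$ generate the kernel sheaf of $A$ near $a$.
We must show that $f$ is in the image of $A_1$ over $\cE$.
Near $a$, the function $Af_r$ is bounded on $\RR^n_r$ and negligible on $\RR^n$. By \eqref{two} it is negligible on $K_{r/3}$.
Lemma~\ref{lem:bounds} gives $Af_r=Ae_r$ with $e_r$ negligible on $K_{cr}$.
Thus $f_r-e_r$ lies locally in the image of $A_1$, and (i) applies.
\end{proof}

We shall use the Ohsawa--Takegoshi--Manivel theorem in the following form; see \cite{De}.
Let $X\subseteq\CC^n$ be a pseudoconvex domain and $s:X\to\CC^\kappa$ holomorphic with $|s|\le1/e$.
Suppose that $\Lambda:=ds_1\wedge\dots\wedge ds_\kappa$ has no zeros on $Z:=s^{-1}(0)$.
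Then every holomorphic $u$ on $Z$ has a holomorphic extension $\widetilde u$ to $X$ with
\begin{equation}\label{OT}
\int_X|\widetilde u|^2\le C_n\int_Z\frac{|u|^2}{|\Lambda|^2}.
\end{equation}

\begin{proposition}\label{prop:member}
Let $\fp\subseteq\cO$ be a prime ideal with zero set $V$, and let $f\in\cE$. If $|f_r|_{V\cap K_r}$ is negligible, then $f\in\fp\cE$.
\end{proposition}

\begin{proof}
We may assume that $V$ has codimension $\kappa\ge1$.
By Cartan's coherence theorem, generators of $\fp$ generate the ideal sheaf of $V$ near $a$.
So there are $s_1,\dots,s_\kappa\in\fp$ with a $\kappa\times\kappa$ Jacobian minor $J_0\notin\fp$.
Then $V$ is an irreducible component of the germ $s^{-1}(0)$.
Choose $J_1\in\cO\setminus\fp$ vanishing on the other components, and set $J:=J_0J_1\notin\fp$.

The domain $X:=K_r\setminus J^{-1}(0)$ is pseudoconvex. On $X\cap s^{-1}(0)=X\cap V$ we have $0<|J|\le C|\Lambda|$.
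By \eqref{OT}, the restriction of $Jf_r$ to $X\cap V$ has an extension $e_r$ to $X$ with negligible $L^2$-norm.
Being square integrable, $e_r$ extends holomorphically to $K_r$, and $|e_r|_{K_{r/2}}$ is negligible.
Since $X\cap V$ is dense in $K_r\cap V$, the function $Jf_r-e_r$ vanishes on $V$.
Lemma~\ref{lem:flat}(i) gives $Jf\in\fp\cE$.
Multiplication by $J$ is injective on $\cO/\fp$, hence on $\cE/\fp\cE$ by flatness.
\end{proof}

\subsection{Division of Roumieu type}
Condition \eqref{R} enters in the next proposition.

\begin{proposition}\label{prop:vanish}
Let $\fp\subseteq\cO$ be a prime ideal with generators $\psi_1,\dots,\psi_N$ whose zero set $V$ satisfies \eqref{R} at $a$.
Let $f\in\cE$ be such that $T_bf\in\sum_\mu\psi_\mu\widehat\cO_b$ for all real $b$ near $a$. Then $f\in\fp\cE$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:member}, it suffices to show that $|f_r|_{V\cap K_r}$ is negligible. This is clear if $d=\dim V=0$, so let $d>0$.
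After multiplying $f$ by a constant, \eqref{approx} holds with $C=1$ and some $c=c_0$.

\emph{Step 1. For each fixed real $b\in V$ near $a$, the quantity $|f_r|_{V\cap B(b,r)}$ is negligible.} The constants may depend on $b$.

By \eqref{w2}, there is $\eta>0$ with $c_0w(2^{-i}r)\ge2\eta(i+1)w(r)$ for all $i\ge0$.
Let $k:=\lfloor\eta w(r)\rfloor$ and let $Q$ be the Taylor polynomial of degree $k-1$ at $b$ of
\[
f-f_r=\sum_{i\ge0}(f_{2^{-i-1}r}-f_{2^{-i}r}).
\]
Cauchy's estimates for the homogeneous terms give
\[
|Q|_{B(b,r)}\le\sum_{i\ge0}2^{(i+1)k}e^{-c_0w(2^{-i}r)}\le\sum_{i\ge0}e^{-\eta(i+1)w(r)},
\]
which is negligible.
The function $P:=f_r+Q$ is bounded by $2$ on $B(b,r)$ and has the same $(k-1)$-jet at $b$ as $f$.
So the hypothesis on $T_bf$ implies $P(z)=O(|z-b|^k)$ on $V$.

Choose unitary coordinates $z-b=(z',z'')\in\CC^d\times\CC^{n-d}$ such that $\{z'=0\}$ meets the tangent cone of $V$ at $b$ only in $0$.
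Then $|z-b|\le H|z'|$ on $V$ near $b$, for some $H\ge1$.
Hence $V\cap B(b,r)$ is a branched covering over the ball $|z'|<r/H$.
The maximum $v$ of $\log|P|$ over its fibers is plurisubharmonic, $v\le\log2$, and $v\le k\log|z'|+O(1)$.
The Schwarz lemma on complex lines yields $v\le\log2+k\log(H|z'|/r)$.
Thus $|P|\le2^{1-k}$ on $V\cap B(b,r/(2H))$. In view of \eqref{approx}, this proves the assertion.

\emph{Step 2. Uniformity.}
By \eqref{w2}, we can fix $\rho\le1/2$ with $w(\rho r)\ge4w(r)$.
Take a large $R$ as in Lemma~\ref{lem:descent}, and then $\delta>0$ with $c_0w(Rr)\ge4\delta w(r)$.
Suppose that $r$ is small, $z\in V$, $|z-a|<1/R$, and
\begin{equation}\label{bad}
|\im z|<r,\qquad|f_r(z)|\ge e^{-m},\qquad1\le m\le\delta w(r).
\end{equation}
The function $P:=f_{Rr}$ is bounded by $1$ on $B(\re z,Rr)$, and $|P-f_s|\le e^{-4m}$ on $\RR^n_s$ for all $s\le r$.
In particular, $|P(z)|\ge e^{-m}-e^{-4m}\ge e^{-5m/4}$.
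Lemma~\ref{lem:descent} provides $z^*\in V$ with $|z^*-z|\le2Rr$, $|\im z^*|<\rho r$, and
\[
|f_{\rho r}(z^*)|\ge e^{-5m/2}-e^{-4m}\ge e^{-3m}.
\]
So \eqref{bad} holds for $(z^*,\rho r,3m)$.

Now assume that \eqref{bad} holds with $m=\delta w(r)$ and $|z-a|<1/(2R)$, where $r$ is so small that also $4Rr<1/(2R)$.
Then the step can be repeated indefinitely. With $r_i:=\rho^ir$ we obtain points $z_i\in V\cap\RR^n_{r_i}$ which converge to a real point $b\in V$ and satisfy
\[
|z_i-b|\le4Rr_i,\qquad|f_{r_i}(z_i)|\ge e^{-3^im}.
\]
On the other hand, Step~1 at $b$, with radius $5Rr_i$, and \eqref{approx} give
\[
|f_{r_i}(z_i)|\le Ce^{-cw(r_i)}\le Ce^{-c4^iw(r)}
\]
for large $i$. This is a contradiction. Hence $|f_r|_{V\cap K_r}\le e^{-\delta w(r)}$ if $K$ and $r$ are small.
\end{proof}

\begin{theorem}\label{thm:Roumieu}
Let $A$ be a $p\times q$ matrix over $\cO$ whose associated varieties satisfy \eqref{R} at $a$.
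If $f\in\cE^p$ and $T_bf\in A\widehat\cO_b^q$ for all real $b$ near $a$, then $f\in A\cE^q$.
\end{theorem}

\begin{proof}
Finitely generated $\cO$-modules, their morphisms, and their exact sequences extend to coherent sheaves near $a$.
Call an element of $\cM\otimes_\cO\cE$ \emph{formally zero} if its Taylor series vanishes in $\cM_b\otimes_{\cO_b}\widehat\cO_b$ for all real $b$ near $a$.
This property is preserved by morphisms.
Call $\cM$ \emph{good} if only $0$ is formally zero. We must show that $\cO^p/A\cO^q$ is good.

Submodules of good modules are good, by Lemma~\ref{lem:flat}(ii).
Next, let $0\to\cM'\to\cM\to\cM''\to0$ be exact with $\cM'$ and $\cM''$ good, and let $\xi\in\cM\otimes\cE$ be formally zero.
Its image in $\cM''\otimes\cE$ vanishes, so $\xi$ comes from some $\xi'\in\cM'\otimes\cE$.
As $\widehat\cO_b$ is flat over $\cO_b$, the element $\xi'$ is formally zero. Thus $\xi=0$, and $\cM$ is good.

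By primary decomposition, $\cO^p/A\cO^q$ embeds in a finite direct sum of modules $\cN$, each of which has a single associated prime $\fp$, and $\fp$ is associated with $\cO^p/A\cO^q$.
The submodules $\cN_l:=\{\xi\in\cN:\fp^l\xi=0\}$ form a finite filtration of $\cN$.
Since the elements of $\cO\setminus\fp$ act injectively on $\cN$, each $\cN_{l+1}/\cN_l$ is a torsion-free $\cO/\fp$-module.
So it embeds in a finite direct sum of copies of $\cO/\fp$.
But $\cO/\fp$ is good, by Proposition~\ref{prop:vanish}.
\end{proof}

\subsection{Counterexamples}

\begin{proposition}\label{prop:counter}
Let $\fp\subseteq\cO$ be a prime ideal with generators $\psi_1,\dots,\psi_N$ whose zero set $V$ violates \eqref{R} at $a$.
Let $\Omega_0\subseteq\RR^n$ be a small open neighborhood of $a$.
Then there are $h_l\in\sum_\mu\psi_\mu\cD^{(\omega)}(\Omega_0)$ such that $h:=\sum_{l\ge1}h_l$ converges in $\cD^{(\omega)}(\Omega_0)$ and the germ of $h$ at $a$ does not belong to $\fp\cE$.
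\end{proposition}

\begin{proof}
Let $V_j=(V-x_j)/r_j\to L$, and let $Y$ be an irreducible component of $L$ without real points. By (L3), $|x_j-a|/r_j\to\infty$.
Choose $\zeta_0\in Y$ and a polynomial $Q$ which vanishes on all other components of $L$ and satisfies $Q(\zeta_0)=2$.
Put $H:=|\zeta_0|+1$. For large $j$ there is $\zeta_j\in V_j\cap B(0,H)$ with $|Q(\zeta_j)|\ge1$.

\emph{Step 1. Near real points, a power of $Q$ agrees on $V_j$ with a small function.}
Let $\xi\in L\cap\RR^n$. Take a neighborhood $U$ of $\xi$ as in (L2) with $\overline U\cap Y=\emptyset$. Then $|Q|_{V_j\cap U}\to0$.
Let $D_j$ be the number of sheets of $V_j\cap U$ and let $D$ be an integer with $D\ge D_j$ for all large $j$. Put
\[
e_j(\zeta):=Q(\zeta)^D-Q(\zeta)^{D-D_j}\prod_{\eta}\big(Q(\zeta)-Q(\eta)\big),
\]
where $\eta$ runs, with multiplicities, over the points of $V_j\cap U$ above $\pi(\zeta)$.
Then $e_j$ is holomorphic on $U$, $e_j=Q^D$ on $V_j\cap U$, and $|e_j|_U\to0$.
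If $\xi\in\RR^n\setminus L$, the same holds on a small ball $U$ with $e_j=0$.

\emph{Step 2. Construction of $h_l$.}
Fix $l\ge1$ and take $\lambda$ as in \eqref{product}.
By \eqref{w2}, there is $R\ge6H$ such that $C_\lambda w(Rr)\le w(r)/(5l)$ for small $r$.
Cover the closed real ball of radius $R$ about $0$ by finitely many balls $B(\xi_i,\delta_i/2)$ with real centers,
such that Step~1 provides functions $e_{ij}$ on $B(\xi_i,2\delta_i)$, with a common exponent $D\ge1$.
They are bounded by numbers $\varepsilon_j$ tending to $0$.
Choose $\sigma>0$ with $|Q|^{D\sigma}\le e^{1/(2l)}$ on $B(0,2R)$.

Let $j$ be large. Write $x:=x_j$, $r:=r_j$, $\zeta:=(z-x)/r$, $m:=\lfloor\sigma w(r)\rfloor$, and define
\[
P(z):=e^{-w(r)/l}Q(\zeta)^{Dm}.
\]
Then
\begin{equation}\label{Pbounds}
|P|_{B(x,2Rr)}\le e^{-w(r)/(2l)},\qquad|P|_{V\cap B(x,Hr)}\ge e^{-w(r)/l}.
\end{equation}
Let $\chi$ be the function of Lemma~\ref{lem:cutoff}(ii) for $B(x,Rr)$ and $\lambda$.
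By that lemma, \eqref{product}, and the choice of $R$,
\[
\|\chi P\|_l\le Ce^{2C_\lambda w(Rr)-w(r)/(2l)}\le Ce^{-w(r)/(10l)}.
\]

Let $\chi_i$ be cutoff functions as in Lemma~\ref{lem:cutoff}(ii) for the balls $B(x+r\xi_i,\delta_ir)$ and a large index $\lambda'$ independent of $j$.
The functions $\theta_i:=\chi_i\prod_{k<i}(1-\chi_k)$ have sum $1$ on the support of $\chi$. Put
\[
G:=e^{-w(r)/l}\sum_i\theta_i\,e_{ij}(\zeta)^m,\qquad h_l:=\chi\,(P-G).
\]
Lemma~\ref{lem:cutoff} and \eqref{product} give $\|G\|_\lambda\le e^{Cw(r)}\varepsilon_j^m$, with $C$ independent of $j$.
Since $m\ge\sigma w(r)/2$ and $\varepsilon_j\to0$, we get for large $j$
\begin{equation}\label{Gbound}
|G|_{\RR^n}\le\|G\|_\lambda\le e^{-w(r)}.
\end{equation}
Consequently $\|h_l\|_l\to0$ as $j\to\infty$. Moreover,
\[
h_l=e^{-w(r)/l}\sum_i\chi\theta_i\,\big(Q^{Dm}-e_{ij}^m\big)(\zeta).
\]
The last factor is holomorphic near the support of $\theta_i$ and vanishes on $V$.
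Since the $\psi_\mu$ generate the ideal sheaf of $V$ near $a$, it follows that $h_l\in\sum_\mu\psi_\mu\cD^{(\omega)}(\Omega_0)$.

As $j\to\infty$, the closures of the balls $B(x_j,Rr_j)$ tend to $a$ and do not contain $a$.
So we can choose $j=j(l)\ge l$ successively such that $\|h_l\|_l\le2^{-l}$, the balls belonging to different $l$ are disjoint, and their real parts lie in a fixed compact subset of $\Omega_0$.
Then $h=\sum_lh_l$ converges in $\cD^{(\omega)}(\Omega_0)$.

\emph{Step 3. The germ of $h$ is not in $\fp\cE$.}
Suppose that $h=\sum_\mu\psi_\mu g_\mu$ near $a$, with $g_\mu\in\cD^{\{\omega\}}(\RR^n)$.
Let $l$ be large and let $x,r,P$ be the corresponding data.
The function $F:=\sum_\mu\psi_\mu(g_\mu)_{3Hr}$ is holomorphic on $B(x,3Hr)$, bounded there independently of $l$, and zero on $V$.
On the real points of this ball we have $h=P-G$. So $|F-P|\le Ce^{-cw(r)}$ at these points, by \eqref{approx} and \eqref{Gbound}.
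Now \eqref{two} and \eqref{Pbounds} yield
\[
e^{-w(r)/l}\le|F-P|_{B(x,Hr)}\le Ce^{-c\theta w(r)},
\]
where $c$ and $C$ do not depend on $l$. This is false for large $l$.
\end{proof}

\subsection{Reduction lemma}
The following is the construction of \cite[Lemma~4.4]{NRS} for a single weight.
We repeat it in order to check that it preserves both inequalities in \eqref{sr}.

\begin{lemma}\label{lem:reduction}
Let $F$ be a function with $\omega(t)=o(F(t))$ as $t\to\infty$.
Then there is a strongly regular weight function $\widetilde\omega$ with $\omega(t)=o(\widetilde\omega(t))$ and $\widetilde\omega(t)=o(F(t))$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $\tau_1:=0$. For $j\ge2$ choose $\tau_j\ge\max\{t_0,2\tau_{j-1}\}$ such that $\omega(\tau_j)\ge2\omega(\tau_{j-1})$ and $F\ge j^2\omega$ on $[\tau_j,\infty)$. Define
\[
\widetilde\omega(t):=\sum_{i\ge1}\max\{0,\omega(t)-\omega(\tau_i)\}.
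\]
This function is continuous, non-decreasing, zero on $[0,1]$, and convex in $\log t$.
On $[\tau_j,\tau_{j+1})$ we have $(j-2)\omega\le\widetilde\omega\le j\omega$, which gives both asymptotic relations.

Let $t\in[\tau_j,\tau_{j+1})$ with $j\ge3$, and let $y\ge1$. Then $yt\in[\tau_k,\tau_{k+1})$ with $j\le k\le j+1+\log_2y$. Hence
\[
\frac13\,\frac{\omega(yt)}{\omega(t)}\le\frac{\widetilde\omega(yt)}{\widetilde\omega(t)}\le(4+\log_2y)\,\frac{\omega(yt)}{\omega(t)}.
\]
So $\widetilde\omega$ satisfies \eqref{sr} with the same $\alpha$ and any exponent in $(\beta,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(iv) $\Rightarrow$ (iii).
By a partition of unity, it suffices to solve $Ag=f$ near each $a\in\Omega$. In the Roumieu case this is Theorem~\ref{thm:Roumieu}.

Let $f$ be of class $(\omega)$. Multiply it by a test function of class $(\omega)$ which is $1$ near $a$; we may assume that the product, again denoted by $f$, is not zero.
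By Section~\ref{sec:spaces}, the function $F(t):=-\log\sup_{|\xi|\ge t}|\widehat f(\xi)|$ satisfies $\omega=o(F)$.
Let $\widetilde\omega$ be given by Lemma~\ref{lem:reduction}.
Then $f$ is of class $\{\widetilde\omega\}$, because $\widetilde\omega=o(F)$.
Theorem~\ref{thm:Roumieu}, applied to $\widetilde\omega$, yields a solution of class $\{\widetilde\omega\}$ near $a$.
It is of class $(\omega)$, because $\omega=o(\widetilde\omega)$.

(iii) $\Rightarrow$ (ii) is obvious.

(iii) $\Rightarrow$ (i).
By Krull's theorem, $T_af\in A\widehat\cO_a^q$ if and only if this holds modulo every power of the maximal ideal.
These are linear conditions on finitely many derivatives of $f$ at $a$, so they define a closed subspace.

Now let (iv) fail at $a$, for the associated prime $\fp$.
Choose $v\in\cO^p$ whose class in $\cO^p/A\cO^q$ has annihilator $\fp$.
Then $\psi_\mu v=Av_\mu$ for the generators $\psi_\mu$ of $\fp$, with $v$ and $v_\mu$ analytic on a neighborhood $\Omega_0\subseteq\Omega$ of $a$.
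Take $h=\sum_lh_l$ from Proposition~\ref{prop:counter}.
The partial sums of $\sum_lh_lv$ lie in $A\,\cD^{(\omega)}(\Omega)^q$ and converge to $hv$.
By flatness, multiplication by $v$ induces an injection $\cE/\fp\cE\to\cE^p/A\cE^q$. Hence $hv\notin A\,\cE^{\{\omega\}}(\Omega)^q$.

This proves the last assertion, and (i) fails for both types.
So does (ii), since $A\,C^\infty(\Omega)^q$ is closed by Malgrange's theorem and therefore contains $hv$.\qed

\subsection{Division of ultradistributions}

\begin{theorem}\label{thm:distr}
Let $\varphi\not\equiv0$ be real analytic on a connected open set $\Omega\subseteq\RR^n$.
Multiplication by $\varphi$ is surjective on $\cD^{[\omega]}(\Omega)'$ if and only if
every irreducible factor of every limit polynomial of $\varphi$, at every point of $\Omega$, has a real zero.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:hyper}, the condition is Theorem~\ref{thm:main}(iv) for $A=\varphi$.
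Suppose that it holds, and let $E\subseteq\Omega$ be a closed ball.
The set $\{\varphi\ne0\}$ is dense, so multiplication by $\varphi$ is injective and preserves supports.
By Theorem~\ref{thm:main}, it has closed range on the space $\cD^{[\omega]}(E)$ of test functions supported in $E$.
This is a Fr\'echet or a (DFS) space, so the map is a topological embedding.
By the Hahn--Banach theorem, $\varphi S=T$ can be solved in the interior of $E$, for any $T$. A partition of unity gives a global solution.

If the condition fails, Theorem~\ref{thm:main} provides $g_k\in\cD^{(\omega)}(\Omega)$ such that $\varphi g_k$ converges in $\cD^{(\omega)}(\Omega)$ to some $f\notin\varphi\,\cE^{\{\omega\}}(\Omega)$.
If every $T$ were of the form $\varphi S$, then $\langle T,g_k\rangle=\langle S,\varphi g_k\rangle$ would be bounded for every $T$.
Thus $(g_k)$ would be bounded in the Montel space $\cD^{[\omega]}(\Omega)$. A cluster point $g$ would satisfy $\varphi g=f$, which is impossible.
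\end{proof}

\section{Applications to ideals in Denjoy--Carleman classes}\label{sec:sequences}

\subsection{Strongly regular sequences}
A positive sequence $M=(M_k)$ with $1=M_0\le M_1$ is \emph{strongly regular} if $(M_k/k!)$ is log-convex and, for some $C$ and all $j,k\in\NN$,
\[
M_{j+k}\le C^{j+k}M_jM_k,\qquad\sum_{i\ge k}\frac{M_i}{M_{i+1}}\le C(k+1)\frac{M_k}{M_{k+1}}.
\]
The classes $\cE^{\{M\}}$ and $\cE^{(M)}$ are defined by the local bounds $|\partial^\gamma f|\le Ch^{|\gamma|}M_{|\gamma|}$ for some, respectively all, $h>0$.
The function $\omega_M(t):=\sup_k\log(t^k/M_k)$ is then a strongly regular weight function (see \cite[Lemma~2.2]{NRS}),
and $\cE^{[M]}=\cE^{[\omega_M]}$ as locally convex spaces (see \cite{BMM}).

\begin{theorem}\label{thm:sequences}
Let $M$ be strongly regular.
\begin{itemize}
\item[(i)] Theorems~\ref{thm:main} and~\ref{thm:distr} hold with $M$ in place of $\omega$.
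\item[(ii)] Let $\varphi_1,\dots,\varphi_q$ be real analytic on $\Omega$ with exactly one common zero $a\in\Omega$.
They generate a closed ideal in $\cE^{[M]}(\Omega)$ if and only if $|z-a|\le C|\im z|$ for all their common complex zeros $z$ near $a$.
\end{itemize}
\end{theorem}

In the Roumieu case, the sufficiency in (ii), and the necessity for $n=2$ and $q=1$, are due to Thilliez \cite{Th01}.

\begin{proof}
For (i) take $\omega=\omega_M$.
In (ii), the irreducible components of the complex zero germ are among the associated varieties. So closedness implies the inequality, by \eqref{sep}.
Conversely, the inequality holds on each associated variety $V$.
If $(V-x_j)/r_j$ has a non-empty limit, there are $z_j\in V$ with $|z_j-x_j|=O(r_j)$.
Then $|\im z_j|=O(r_j)$, hence $|x_j-a|=O(r_j)$, and (L3) applies.
\end{proof}

\subsection{Examples}
In the examples, closedness refers to any strongly regular class of either type.

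\begin{example}[Hyperbolic varieties]\label{ex:hyp}
Suppose that, in real coordinates $z=(z',z'')\in\CC^d\times\CC^{n-d}$, the set $V$ is a branched covering near $a$ whose fibers over real points are real.
The maximum of $|\im z''|$ over the fibers is plurisubharmonic, bounded, and zero on $\RR^d$.
Estimating harmonic measure on half-discs, we get $|\im z''|\le C|\im z'|$ on $V$ near $a$, and thus on every limit variety.
So a component of a limit variety has finite fibers over $\CC^d$.
Its projection therefore contains a non-empty Zariski open set, and hence a real point. The points above it are real.
Thus \eqref{R} holds. For hypersurfaces this agrees with \cite{CC04}.
\end{example}

\begin{example}[Curves]
An irreducible curve germ $V\subseteq\CC^n$ at $0$ satisfies \eqref{R} if and only if its tangent line meets $\RR^n$ only in $0$, or $V$ is the complexification of a non-singular real curve.
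Sufficiency follows from the proof of Theorem~\ref{thm:sequences}(ii) and from Example~\ref{ex:hyp}.

Conversely, let the tangent line be real. In suitable real coordinates, $V$ is parametrized by $(\tau^k,y(\tau))$ with $y(\tau)=O(\tau^{k+1})$.
If $y(\tau)$ is real whenever $\tau^k$ is, then $y$ is a real power series in $\tau^k$, and $V$ is a real graph.
Otherwise let $\tau\to0$ along a ray on which $\tau^k$ is real and $y(\tau)$ is not.
Magnify around $(\tau^k,\re y(\tau))$ at the scale $|\im y(\tau)|=o(|\tau|^k)$.
The limit contains a line $\CC\times\{i\eta\}$, with $\eta$ a real unit vector, and \eqref{R} fails.
For $n=2$ compare \cite{Th02}.

This also shows that embedded primes matter. The zero set of the ideal $(t^2,t(x^2+y^4))$ is the plane $t=0$.
But the curves $t=x\pm iy^2=0$ are associated varieties, so the ideal is not closed.
\end{example}

\begin{example}[Determinantal ideals]
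On a space of real matrices, the minors of order $k+1$ generate a closed ideal.
It is classical that they generate the ideal of the irreducible variety $V=\{\rank\le k\}$, so it suffices to verify \eqref{R} for $V$.
By singular value decomposition and passage to a subsequence, we may assume that $x_j/r_j$ is diagonal,
that its first $l$ diagonal entries tend to infinity, and that the complementary block converges to a real matrix $D$.
Taking Schur complements, we find that the limit of $(V-x_j)/r_j$ is $\{Z:\rank(D+Z_{22})\le k-l\}$, where $Z_{22}$ is the complementary block of $Z$.
This set is either empty, or irreducible with real points.
\end{example}

\begin{example}[Separation is not sufficient]
Let $\varphi(x,y,t):=x(x^2+y^2+t^4)-t^7$. As $\tau\to0$,
\[
\tau^{-6}\varphi(\tau^2\zeta_1,\tau^2\zeta_2,\tau+\tau^2\zeta_3)\to\zeta_1(\zeta_1^2+\zeta_2^2+1).
\]
The second factor has no real zero. So $\varphi$ does not generate a closed ideal on any neighborhood of $0$.

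The germ of $\varphi$ at $0$ is irreducible. Otherwise this cubic in $x$ would have a holomorphic root $\xi(y,t)$ with $\xi(0,0)=0$, and both $\xi$ and $\xi^2+y^2+t^4$ would divide $t^7$.
Then $\xi(y,0)=0$, and the second function restricts to $y^2$ on $t=0$, which is impossible for a divisor of $t^7$.
At all other real zeros $\partial_x\varphi>0$, so $\varphi$ is irreducible there as well.

Nevertheless $V=\varphi^{-1}(0)$ satisfies \eqref{sep}. Let $X=(x,y,t)$ be real and small, and put $N:=(x^2+y^2+t^4)^{1/2}$.
The unique real root $\xi$ of $\varphi(\cdot,y,t)$ satisfies $|\xi|\le|t|^3$, so $\delta:=|x-\xi|\le2N$. We have
\[
|\varphi(X)|=\delta\,(x^2+x\xi+\xi^2+y^2+t^4)\ge\tfrac34\delta N^2.
\]
The first derivatives of $\varphi$ at $X$ are $O(N^2)$ and the second ones are $O(N)$.
Hence $|\varphi(X+\zeta)-\varphi(X)|\le C|\zeta|N^2$ for complex $\zeta$ with $|\zeta|\le2N$.
It follows that $\dist(X,V)\ge c\delta\ge c\dist(X,V\cap\RR^3)$. For $X=\re z$ with $z\in V$ this gives \eqref{sep}.
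\end{example}

\end{document}
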